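\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\SU}{\mathfrak{su}}
\newcommand{\SO}{\mathfrak{so}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CG}{\mathcal G}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CM}{\mathcal M}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}
\allowdisplaybreaks

\title{Asymptotic expansions for the number of irreducible representations of Lie algebras}
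\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridges, Bringmann, and Franke counted the irreducible representations of $\SU(3)$ of dimension at most $x$, and asked for better error terms and for extensions. We treat all semisimple Lie algebras $\g$. If $\g$ has $N$ positive roots and its Witten zeta function has abscissa of convergence $\alpha$, we show that the counting function is a sum of residues up to an error $O(x^{\alpha-cN^{-2/3}})$, with an absolute constant $c>0$. For simple $\g$ of rank $r$, this is a lattice point problem in dimension $r$ and the error is $O(L^{r-c'r^{2/3}})$ in terms of the dilation parameter $L$, whereas curvature alone cannot give less than $L^{r-2}$. The proof rests on a bound of Vinogradov--Korobov type for Witten zeta functions, which we deduce from an estimate for bilinear sums of resultants.
\end{abstract}

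\maketitle

\section{Introduction and statement of results}

\subsection{Infinite products and their exponents}

Let $\g$ be a complex semisimple Lie algebra\footnote{We write $\SU(n)$ and $\SO(n)$ also for their complexifications.} and let $\varrho_\g(n)$ be the number of its irreducible representations of dimension $n$. These numbers determine both the number $r_\g(n)$ of all $n$-dimensional representations and the {\it Witten zeta function} $\zeta_\g$, through
\[
	\sum_{n\ge0} r_\g(n)q^n=\prod_{n\ge1}\frac1{(1-q^n)^{\varrho_\g(n)}},\qquad \zeta_\g(s):=\sum_{n\ge1}\frac{\varrho_\g(n)}{n^s}.
\]
Romik \cite{Ro} found the asymptotics of $r_{\SU(3)}(n)$ from the poles of $\zeta_{\SU(3)}$. Bridges, Brindle, Bringmann, and Franke \cite{BBBF} extended this to a general class of products, which includes the one for $\SO(5)$. In these problems all Mellin integrals contain a gamma factor, so a crude bound for the zeta function on vertical lines is enough to see all of its positive poles.

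This paper is about the exponents of the product, that is, about
\[
	R_\g(x):=\sum_{n\le x}\varrho_\g(n).
\]
Here there is no gamma factor. How many poles of $\zeta_\g$ can be seen in $R_\g(x)$ depends on cancellation in exponential sums.

\subsection{The classical divisor problem}

For $\g=\SU(2)^{\oplus k}$ we have $\zeta_\g=\zeta^k$, and estimating $R_\g$ is the Dirichlet--Piltz divisor problem. The classical error term of Voronoi and Landau is $O(x^{\frac{k-1}{k+1}+\e})$, which saves about $\frac2k$ in the exponent. The method of Vinogradov \cite{Vi} and Korobov \cite{Ko} gives Richert's bound \cite{Ri}
\begin{equation}\label{eq:richert}
	\zeta(\sigma+it)\ll |t|^{B(1-\sigma)^{\frac32}+\e},\qquad \left(\tfrac12\le\sigma\le1,\ |t|\ge1\right),
\end{equation}
and with it the error term $O(x^{1-ck^{-2/3}})$; see Karatsuba \cite{Ka}, and \cite{BY,HB} for values of the constants.\footnote{The zero-free half-plane announced in \cite{OAI} implies the error $O(x^{7/8+\e})$ for all $k$. That deduction uses the Euler product of $\zeta$ and does not apply to simple Lie algebras of higher rank.} This argument makes essential use of the fact that $\zeta^k$ is a product of sums in one variable.

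\subsection{Numbers of irreducible representations of Lie algebras}

Suppose that $\g$ has rank $r$ and $N$ positive roots, and let $\alpha$ be the abscissa of convergence of $\zeta_\g$. If $\g$ is simple, then $\alpha=\frac rN$ by a theorem of Larsen and Lubotzky \cite{LL}. In this case the variables in Weyl's dimension formula do not separate. For $\SU(r+1)$, for instance, one has to count small values of the Vandermonde determinant.

Bridges, Bringmann, and Franke \cite{BBF} proved a two-term expansion for $R_{\SU(3)}(x)$ with error $O(x^{1/3})$. They asked whether the error can be reduced, and proposed to study further cases. Nayak, Meher, and Rout \cite{NMR} considered $\SO(5)$, with error $O(x^{1/4})$. Both exponents equal $\alpha-\frac1N$. In arbitrary rank, Bridges, Bringmann, and Nazaroglu \cite[Proposition 1.1]{BBN} showed that, for some $C_r>0$,
\[
	R_{\SU(r+1)}(x)=C_rx^{\alpha}+O\left(x^{\alpha-\frac1{rN}}\right).
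\]
We raise the saving in the exponent to the order $N^{-2/3}$. For $\vartheta>0$ set
\[
	\CM_\g(x;\vartheta):=\sum_{\rho\ge\vartheta}\Res_{s=\rho}\frac{\zeta_\g(s)x^s}{s},
\]
where $\rho$ runs through the poles of $\zeta_\g$, all of which are real. This is a finite sum of terms $x^\rho$ times a polynomial in $\log(x)$.

\begin{thm}\label{T:count}
There is an absolute constant $c>0$ such that, for every semisimple $\g$, as $x\to\infty$,
\[
	R_\g(x)=\CM_\g(x;\vartheta)+O_\g\left(x^{\vartheta}\right),\qquad \vartheta:=\alpha-cN^{-\frac23}.
\]
\end{thm}

For simple $\g$, the function $R_\g(x)$ counts the lattice points in the dilate by $L:=x^{1/N}$ of a fixed unbounded region in $\R^r$. The main term has size $L^r$, and the exponent $\alpha-\frac1N$ corresponds to $L^{r-1}$. An argument that uses only curvature cannot get below $L^{r-2}$, as the example of a ball shows. Since $N\asymp r^2$, the error in Theorem \ref{T:count} is $O(L^{r-c'r^{2/3}})$ for an absolute $c'>0$. It follows that the dimensions are evenly distributed in short intervals.

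\begin{cor}\label{C:short}
Let $\g$ be simple. If $y=o(x)$ and $x^{1-cN^{-2/3}}=o(y)$, then
\[
	R_\g(x+y)-R_\g(x)\sim x^{\alpha-1}y\,\Res_{s=\alpha}\zeta_\g(s).
\]
\end{cor}

With a mild smoothing we save a fixed proportion of the exponent.

\begin{thm}\label{T:riesz}
There is an absolute constant $c>0$ such that, for every simple $\g$ and every integer $\kappa\ge\sqrt r$,
\[
	\sum_{n\le x}\varrho_\g(n)\left(1-\frac nx\right)^\kappa=\sum_{\rho\ge(1-c)\alpha}\Res_{s=\rho}\frac{\kappa!\,\zeta_\g(s)x^s}{s(s+1)\cdots(s+\kappa)}+O_{\g,\kappa}\left(x^{(1-c)\alpha}\right).
\]
\end{thm}

Our constants are effective but very small, so these two theorems are of interest in large rank. We complement them by the analogue of the bounds of Voronoi, Landau, and Hlawka \cite{Hl}, which improves the earlier results above in every rank $r\ge2$.

\begin{thm}\label{T:allranks}
For every semisimple $\g$ and every $\e>0$ we have
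\[
	R_\g(x)=\CM_\g(x;\vartheta)+O_{\g,\e}\left(x^{\vartheta}\right),\qquad \vartheta:=\frac{r-1}{r+1}\alpha+\e.
\]
In particular, the error is $O(x^{2/9+\e})$ for $\SU(3)$ and $O(x^{1/6+\e})$ for $\SO(5)$.
\end{thm}

\subsection{Statement of results}

Theorems \ref{T:count} and \ref{T:riesz} are consequences of the following bound. It says that, to the left of $\alpha$, the function $\zeta_\g$ obeys the estimate that \eqref{eq:richert} gives for $\zeta^N$. Thus the $N$ factors in Weyl's formula behave like independent variables, although there are only $r\asymp\sqrt N$ variables of summation.

\begin{thm}\label{T:main}
There are absolute constants $B,c_0>0$ with the following property. For every simple $\g$ and every $\e>0$ we have, uniformly for $(1-c_0)\alpha\le\sigma\le\alpha$ and $|t|\ge1$,
\[
	\zeta_\g(\sigma+it)\ll_{\g,\e}|t|^{BN(\alpha-\sigma)^{\frac32}+\e}.
\]
\end{thm}

\begin{rems}
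\ \begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=*]
	\item The heart of the proof is Proposition \ref{P:bilinear}. For a sum of length $D$ with $t=D^k$, Vinogradov's method saves a power of $D$ with exponent of order $k^{-2}$. For bilinear sums of resultants in $n$ variables we obtain an exponent of order $\min\{n,n^2k^{-2}\}$. The double use of H\"older's inequality and of the mean value theorem is due to Vinogradov and Korobov. The new step is to apply it on many interlacing intervals at once, and to show by rational interpolation that the savings multiply.

	\item For simple $\g$, every pole other than $\alpha$ has the form $\frac{r-j}{N-e}$ with $j,e\in\N$ and $e<N$ \cite[Proposition 2.1]{Ma2}. Theorem \ref{T:count} captures all those with $j\le cN^{1/3}$. The positive poles in ranks two and three are given in \cite{Au}, and the first two poles in every rank in \cite{Ma1,Ma2}. We do not decide which of the other candidates are poles.
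\end{enumerate}
\end{rems}

Section \ref{sec:pre} contains the cited results that we use, a decomposition of $\zeta_\g$ into sums over boxes, and an interpolation lemma. Section \ref{sec:bil} is devoted to the bilinear estimate. We apply it in Section \ref{sec:main} to prove Theorem \ref{T:main}, and we derive the counting results in Section \ref{sec:apps}. Some questions are listed in Section \ref{sec:open}.

\section*{Notation}

We write $s=\sigma+it$, $e(x):=e^{2\pi ix}$, and $[U]:=\{1,\dots,U\}$. The distance from $x$ to $\Z$ is $\|x\|$, and $\E$ denotes the average over a finite set. We fix
\[
	\eta:=\frac1{400}.
\]
The constants $B,c,c_0,c_1,\dots$ are absolute. Implied constants may depend on $\g$, on a small number $\e>0$, and on a large number $A>0$.

A family of smooth functions on $\R^n$ is called {\it admissible} if they are supported in $[\frac12,2]^n$ and each partial derivative is bounded uniformly over the family. Implied constants may also depend on these bounds. For $M\in[1,\infty)^r$ we set $|M|:=M_1\cdots M_r$ and $M_*:=\max_iM_i$. Products and quotients of vectors are taken coordinatewise.

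\section{Preliminaries}\label{sec:pre}

\subsection{Witten zeta functions}

Let $\g$ be semisimple. If a positive coroot $\beta$ has the coordinates $b_1,\dots,b_r\in\N_0$ with respect to the simple coroots, then we put $\beta(m):=\sum_ib_im_i$. Define
\[
	P(m):=\prod_{\beta}\beta(m),\qquad \xi(s):=\sum_{m\in\N^r}P(m)^{-s}.
\]
By Weyl's formula, the irreducible representations are indexed by $m\in\N^r$ and have dimensions $P(m)/P(1,\dots,1)$. Hence $\zeta_\g(s)=P(1,\dots,1)^s\xi(s)$. Note that $\zeta_\g$ is the product of the zeta functions of the simple factors of $\g$, and that $\frac{r^2}2\le N\le2r^2$ for simple $\g$.

\begin{prop}\label{P:cont}
\ \begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=*]
	\item \textnormal{(see \cite{Es,Sa})} The function $\xi$ continues meromorphically to $\C$. Its poles are real, and it grows at most polynomially in every vertical strip as $|t|\to\infty$.
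	\item \textnormal{(see \cite{LL,Ma1})} If $\g$ is simple, then $\alpha=\frac rN\le1$, and $\xi$ has a simple pole at $\alpha$.
\end{enumerate}
\end{prop}

For an admissible $W$ and $M\in[1,\infty)^r$ we set
\[
	S_W(M,t):=\sum_{m\in\N^r}W\left(\frac mM\right)P(m)^{-it},\qquad X:=P(M),\qquad p_M(y):=\frac{P(My)}X.
\]
The polynomial $p_M$ is a product of $N$ linear forms, each having nonnegative coefficients with sum one, and $y_1,\dots,y_r$ are among these forms. So $\log(p_M)$ and all of its derivatives are bounded on $[\frac13,3]^r$, uniformly in $M$. Moreover,
\begin{equation}\label{eq:vol}
	|M|\le X\ll M_*^N,\qquad S_W(M,t)\ll|M|\ll X^{\alpha+\e}.
\end{equation}
The last bound holds because the box $\prod_i[M_i,2M_i]$ contributes $\gg|M|X^{-\alpha-\e}$ to $\xi(\alpha+\e)$.

We call $M$ {\it dyadic} if all $M_i$ lie in $\{1,2,4,\dots\}$. Fix a smooth function $\chi$, supported in $[\frac12,2]$, with $\sum_{j\ge0}\chi(2^{-j}x)=1$ for $x\ge1$.

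\begin{lem}\label{L:boxes}
Let $0<\sigma_0\le1$. There is $C=C(\g,\sigma_0)>0$ such that the following holds. If $\sigma_0\le\sigma\le1$, $Z\ge2$, $\frac Z2\le|t|\le2Z$, and $Y:=Z^C$, then
\[
	\xi(s)=\sum_{M\textnormal{ dyadic}}X^{-\sigma}\left(1+\frac XY\right)^{-2}S_{W_M}(M,t)+O_{\sigma_0}(1).
\]
The functions $W_M$ depend on $\sigma$ and $Z$ but not on $t$, and they form an admissible family.
\end{lem}

\begin{proof}
We have
\[
	\sum_{m\in\N^r}P(m)^{-s}e^{-\frac{P(m)}Y}=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\xi(s+w)\Gamma(w)Y^wdw.
\]
Choose $0<\sigma_1<\sigma_0$ that is not a pole of $\xi$ and move the path to $\re(s+w)=\sigma_1$. By Proposition \ref{P:cont}, the new integral is $\ll Y^{\sigma_1-\sigma_0}Z^{O(1)}$, which is bounded if $C$ is large. The residue at $w=0$ is $\xi(s)$. The other poles that we cross have imaginary part $-t$, and by Stirling's formula they contribute $O(Y^2e^{-|t|})=O(1)$. The claim follows with
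\[
	W_M(y):=\left(1+\frac XY\right)^2e^{-\frac XYp_M(y)}p_M(y)^{-\sigma}\prod_{i=1}^r\chi(y_i).\qedhere
\]
\end{proof}

\subsection{Exponential sums and integrals}

The first result below is Vinogradov's mean value theorem in its sharp form. The case of general $Q_l$ follows from the case $Q_l=0$ by orthogonality.

\begin{prop}[see \cite{BDG,Wo}]\label{P:VMVT}
Let $d,H\in\N$ with $H\ge\frac{d(d+1)}2$. For all $Q_1,\dots,Q_d\in\Z$, the proportion of $v\in[V]^{2H}$ with $\sum_{h=1}^{2H}(-1)^hv_h^l=Q_l$ for $1\le l\le d$ is $O_{d,H,\e}(V^{-\frac{d(d+1)}2+\e})$.
\end{prop}

\begin{prop}[\cite{HB}, Theorem 1]\label{P:HB}
Let $j\ge3$, and let $f$ be real and smooth on $[0,L]$ with $0<\Lambda\le f^{(j)}\le A\Lambda$. Then
\[
	\sum_{n\le L}e(f(n))\ll_{A,j,\e}L^{1+\e}\left(\Lambda^{\frac1{j(j-1)}}+L^{-\frac1{j(j-1)}}+L^{-\frac2{j(j-1)}}\Lambda^{-\frac2{j^2(j-1)}}\right).
\]
\end{prop}

\begin{prop}[see \cite{St}, Chapter VIII]\label{P:stat}
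Let $W$ be admissible on $\R^n$. Let $\Phi$ be real and smooth on $[\frac13,3]^n$, with bounded derivatives and with Hessian determinant bounded away from zero. Then, uniformly for $Z\ge1$ and $\omega\in\R^n$,
\[
	\int_{\R^n}W(y)e^{i(Z\Phi(y)+\omega\cdot y)}dy\ll Z^{-\frac n2},
\]
with an implied constant that depends only on $n$ and on these bounds.
\end{prop}

We next record what can be obtained from the largest variable alone.

\begin{lem}\label{L:onevar}
Let $W$ be admissible and $|t|\ge1$.
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=*]
	\item If $|t|\le M_*^{1-\e}$, then $S_W(M,t)\ll|M||t|^{-A}$.
	\item If $|t|=M_*^\tau$ with $\frac23\le\tau\le A$, then $S_W(M,t)\ll|M|M_*^{-\frac1{108\tau^2}+\e}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $M_*$ is large. Fix all variables except for one variable $x$ of size $M_*$. Up to a constant, $\log(P)$ is then a nonempty sum of terms $\log(x+b)$ with $0\le b\ll M_*$. Thus for each $j\in\N$ its $j$-th derivative has constant sign and size $\asymp_jM_*^{-j}$.

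(1) Apply Poisson summation in $x$ and integrate by parts repeatedly. The frequency zero contributes $O(M_*|t|^{-A})$. Since $\frac{|t|}{M_*}\le M_*^{-\e}$, a frequency $\ell\ne0$ contributes $O(M_*(|\ell|M_*)^{-A-2})$.

(2) We use partial summation and Proposition \ref{P:HB} with $j:=\lceil\tau\rceil+2$ and $\Lambda\asymp M_*^{\tau-j}$. The sum over $x$ is
\[
	\ll M_*^{1+\e}\left(M_*^{-\frac1{j^2}}+M_*^{-\frac{2\tau}{j^3}}\right),
\]
and the claim follows from $j\le6\tau$.
\end{proof}

\subsection{A tool from complex analysis}

The following lemma recovers a rational function from its Taylor coefficients at points that interlace its poles. It is essential for us that the power of $\delta$ does not depend on $\nu$. This comes from the classical fact that a rational function with interlacing real zeros and poles has residues of one sign.

\begin{lem}\label{L:interp}
Let $K\in\N$, $\theta\in\{0,1\}$, and $\delta>0$. Let $x_1<y_1<\dots<x_\nu<y_\nu\le x_1+1$ have consecutive differences at least $\delta$. If $\theta=0$, set $\CX:=\{x_a\}$ and $\CY:=\{y_a\}$. If $\theta=1$, assume that $x_1\ge\delta$ and set $\CX:=\{\pm x_a\}$ and $\CY:=\{\pm y_a\}$.

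Let $f$ be a rational function that vanishes at $\infty$ and whose poles lie in $\CX$ and have order at most $K$. If $|f^{(i)}(y)|\le\omega$ for $y\in\CY$ and $0\le i<K$, then all coefficients of the principal parts of $f$ are $O_{\nu,K}(\omega\delta^{-4K})$.
\end{lem}

\begin{proof}
Let $G_0(z):=\prod_a\frac{z-y_a}{z-x_a}$. By interlacing, all residues of $G_0$ are negative, and their sum is $\sum_a(x_a-y_a)\ge-1$. In the same way the residues of $\frac1{G_0}$ are positive with sum at most one. Partial fractions give
\[
	|G_0(z)|\le1+\frac1{\min_a|z-x_a|},\qquad \frac1{|G_0(z)|}\le1+\frac1{\min_a|z-y_a|}.
\]
The function $G(z):=(G_0(z)G_0(-z)^\theta)^K$ has poles of order $K$ on $\CX$, zeros of order $K$ on $\CY$, no other zeros or poles, and $G(\infty)=1$. On the circles of radius $\frac\delta4$ around the points of $\CX\cup\CY$ we have $|G|^{\pm1}\le(\frac5\delta)^{2K}$.

The quotient $\frac fG$ vanishes at $\infty$ and has poles only in $\CY$, so it is the sum of its principal parts there. The principal part at $y$ does not change if $f$ is replaced by its Taylor polynomial $T_y$ of degree $K-1$ at $y$. Hence, if $|z-x|=\frac\delta4$ with $x\in\CX$,
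\[
	f(z)=G(z)\sum_{y\in\CY}\frac1{2\pi i}\int_{|w-y|=\frac\delta4}\frac{T_y(w)}{G(w)(z-w)}dw\ll_{\nu,K}\omega\delta^{-4K},
\]
because $T_y(w)\ll\omega$ and $|z-w|\ge\frac\delta2$. Cauchy's formula for the Laurent coefficients at $x$ finishes the proof, as $\delta\le1$.
\end{proof}

\section{Bilinear sums of resultants}\label{sec:bil}

For $\theta\in\{0,1\}$ let
\[
	\Phi_\theta(x,y):=\log|y-x|+\theta\log|y+x|,
\]
where the second term is omitted if $\theta=0$. The value $\theta=0$ is needed in type $A$, and $\theta=1$ in types $B$, $C$, and $D$. In this section we prove the following.

\begin{prop}\label{P:bilinear}
There is an absolute constant $c_1>0$ such that for all integers $n\ge2$ and $k\ge1$ there are disjoint sets $\CA,\CB\subset[n]$ with the following property. Let $D$ be sufficiently large, $D^{\frac k2}\le t\le D^k$, and
\[
	U:=\left\lfloor D^{\frac56}\right\rfloor,\qquad V:=\left\lfloor D^{1-2\eta}\right\rfloor.
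\]
Let $z_1<\dots<z_n\le z_1+D$ be real numbers with consecutive differences at least $D^{1-\eta}$, and with $z_1\ge D^{1-\eta}$ if $\theta=1$. Then, for all functions $\phi:[U]^\CA\to\C$ and $\psi:[V]^\CB\to\C$ bounded by one,
\[
	\E_{u,v}\,\phi(u)\psi(v)\prod_{i\in\CA}\prod_{j\in\CB}e^{-it\Phi_\theta(z_i+u_i,z_j+v_j)}\ll_{n,k}D^{-c_1\min\left\{n,\frac{n^2}{k^2}\right\}}.
\]
\end{prop}

Throughout this section implied constants may depend on $n$ and $k$. We set $d:=\frac k\eta=400k$ and choose integers $\nu,p,q$ by
\begin{equation}\label{eq:param}
	(\nu,p,q):=\begin{cases}
		\left(\left\lfloor\frac n{2d^2}\right\rfloor,d^2,1\right)&\text{if }n\ge2d^2,\\[1mm]
		\left(1,\left\lfloor\frac n2\right\rfloor,\left\lceil\frac{d^2}{\lfloor n/2\rfloor}\right\rceil\right)&\text{if }n<2d^2.
	\end{cases}
\end{equation}
Then $2\nu p\le n$ and $H:=pq\ge d^2$. We cut $[2\nu p]$ into consecutive blocks $\CA_1,\CB_1,\CA_2,\CB_2,\dots,\CA_\nu,\CB_\nu$ of length $p$, and put $\CA:=\bigcup_a\CA_a$ and $\CB:=\bigcup_b\CB_b$.

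\subsection{Removing the weights}

The first lemma removes $\phi$ and $\psi$ and moves all variables of a block to a single position. Inequalities of this kind are familiar from the theory of graph norms; compare \cite{Ha}.

\begin{lem}\label{L:holder}
Let $K_{i,j}:[U]\times[V]\to\C$ have absolute value one, let $|\phi|,|\psi|\le1$, and set
\[
	\Sigma:=\E_{u,v}\,\phi(u)\psi(v)\prod_{i\in\CA}\prod_{j\in\CB}K_{i,j}(u_i,v_j).
\]
Then there are $i_a\in\CA_a$ and $j_b\in\CB_b$ such that
\[
	|\Sigma|^{4q^2}\le\CG:=\E\prod_{a,b=1}^\nu\ \prod_{h,h'=1}^{2H}K_{i_a,j_b}(u_{a,h},v_{b,h'})^{(-1)^{h+h'}},
\]
where the average is over all $u_{a,h}\in[U]$ and $v_{b,h'}\in[V]$.
\end{lem}

\begin{proof}
By H\"older's inequality, $|\Sigma|^{2q}$ is at most the average over $v$ of the $2q$-th power of the absolute value of the average over $u$. We expand this power, with variables $u_{i,h}$ for $i\in\CA$ and $h\in[2q]$. The average over $v$ then factors, and we get
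\[
	|\Sigma|^{2q}\le\E\prod_{j\in\CB}|Z_j|,\qquad Z_j:=\E_{w\in[V]}\prod_{i\in\CA}\prod_{h=1}^{2q}K_{i,j}(u_{i,h},w)^{(-1)^h}.
\]
By the inequality of arithmetic and geometric means, $\prod_{j\in\CB_b}|Z_j|^{2q}\le\frac1p\sum_{j\in\CB_b}|Z_j|^{2H}$. So H\"older's inequality shows that, for a suitable choice of the $j_b$,
\[
	|\Sigma|^{4q^2}\le\E\prod_{j\in\CB}|Z_j|^{2q}\le\E\prod_{b=1}^\nu|Z_{j_b}|^{2H}.
\]
Expanding again and averaging first over the $u_{i,h}$, we see that the right-hand side equals
\[
	\E\prod_{i\in\CA}|Z_i'|^{2q},\qquad Z_i':=\E_{w\in[U]}\prod_{b=1}^\nu\prod_{h'=1}^{2H}K_{i,j_b}(w,v_{b,h'})^{(-1)^{h'}}.
\]
As before, this is at most $\E\prod_a|Z'_{i_a}|^{2H}=\CG$ for suitable $i_a$.
\end{proof}

\subsection{Polynomial phases}

Let $x\ne y$ be two of the points $z_i$ and put $g:=D^{1-\eta}$. The coefficients of the Taylor expansion $\Phi_\theta(x+u,y+v)=\sum_{\mu,l\ge0}\Phi_{\mu,l}(x,y)u^\mu v^l$ and the lengths $U$ and $V$ satisfy
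\begin{equation}\label{eq:taylor}
	|\Phi_{\mu,l}(x,y)|\le2\left(\frac2g\right)^{\mu+l}\quad(\mu+l\ge1),\qquad\frac Ug\le D^{-\frac17},\qquad\frac Vg\le D^{-\eta}.
\end{equation}
We first treat a truncation of this series.

\begin{lem}\label{L:grid}
Let
\begin{equation}\label{eq:kernel}
	K_{i,j}(u,v):=\exp\left(-it\sum_{\mu=1}^{7k}\sum_{l=1}^d\Phi_{\mu,l}(z_i,z_j)u^\mu v^l\right).
\end{equation}
Then $\CG\ll D^{-\frac{\nu k^2}{12}}$ for every choice of the $i_a$ and $j_b$.
\end{lem}

\begin{proof}
Write $x_a:=z_{i_a}$ and $y_b:=z_{j_b}$, so that $x_1<y_1<\dots<x_\nu<y_\nu$. Set
\[
	\Pi_{a,\mu}:=\sum_{h=1}^{2H}(-1)^hu_{a,h}^\mu,\qquad Q_{b,l}:=\sum_{h=1}^{2H}(-1)^hv_{b,h}^l,\qquad
	\gamma_{b,l}:=-\frac t{2\pi}\sum_{a=1}^\nu\sum_{\mu=1}^{7k}\Phi_{\mu,l}(x_a,y_b)\Pi_{a,\mu}.
\]
Then $\CG=\E_v\Psi(Q)$, where $\Psi(Q):=\E_u\,e(\sum_{b,l}\gamma_{b,l}Q_{b,l})$.

We first average over $v$. For every $Q\in\Z^{\nu d}$, the number $\Psi(Q)$ is a product over $a$ of $2H$-th powers of absolute values, so it is nonnegative. The vectors $Q$ that occur satisfy $|Q_{b,l}|\le HV^l$. Choose a Schwartz function $w\ge0$ with $w\ge1$ on $[-H,H]$ whose Fourier transform is supported in $[-1,1]$. By Proposition \ref{P:VMVT},
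\[
	\CG\ll V^{-\frac{\nu d(d+1)}2+\e}\sum_{Q\in\Z^{\nu d}}\Psi(Q)\prod_{b,l}w\left(\frac{Q_{b,l}}{V^l}\right).
\]
By Poisson summation, $\sum_{m\in\Z}w(mV^{-l})e(\gamma m)$ is $O(V^l)$, and it vanishes unless $\|\gamma\|\le V^{-l}$. Therefore $\CG$ is at most $O(D^\e)$ times the proportion of $u$ for which
\begin{equation}\label{eq:dioph}
	\|\gamma_{b,l}\|\le V^{-l},\qquad(1\le b\le\nu,\ 1\le l\le d).
\end{equation}

We next show that \eqref{eq:dioph} forces all of the $\Pi_{a,\mu}$ to be small. We have $\gamma_{b,l}=\frac t{2\pi l!}F^{(l)}(y_b)$, where
\[
	F(z):=\sum_{a=1}^\nu\sum_{\mu=1}^{7k}\frac{\Pi_{a,\mu}}\mu\left(\frac1{(z-x_a)^\mu}+\frac\theta{(-z-x_a)^\mu}\right).
\]
If $l\ge2k$, then \eqref{eq:taylor} gives $\gamma_{b,l}\ll tg^{-l}\le D^{k-2k(1-\eta)}$, and so $\|\gamma_{b,l}\|=|\gamma_{b,l}|$ for large $D$. Put $f(z):=D^{2k}F^{(2k)}(Dz)$. Using \eqref{eq:dioph} for $2k\le l<11k$, we find that
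\[
	f^{(i)}\left(\frac{y_b}D\right)\ll\frac1t\left(\frac DV\right)^{2k+i}\ll\frac{D^{22\eta k}}t,\qquad(0\le i<9k).
\]
If $\theta=1$, then $f$ is even, so the same bounds hold at $-\frac{y_b}D$. The poles of $f$ have order at most $9k$. The coefficient of $(z-\frac{x_a}D)^{-\mu-2k}$ in its principal part at $\frac{x_a}D$ is $\Pi_{a,\mu}D^{-\mu}$ times a positive constant depending only on $\mu$ and $k$. We apply Lemma \ref{L:interp} to the points $\frac{x_a}D$ and $\frac{y_b}D$, with $K=9k$ and $\delta=D^{-\eta}$. Since $t\ge D^{\frac k2}$ and $58\eta<\frac16$, this yields
\[
	\Pi_{a,\mu}\ll\frac{D^{\mu+58\eta k}}t\le D^{\mu-\frac k3}.
\]

Finally we count the $u$. For $1\le\mu\le k$ the integer $\Pi_{a,\mu}$ is confined to $O(D^{\frac{2\mu}3})$ values, whereas $U^\mu\asymp D^{\frac{5\mu}6}$. By Proposition \ref{P:VMVT} in degree $k$, applied for each $a$, the proportion of $u$ satisfying \eqref{eq:dioph} is
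\[
	\ll D^\e\prod_{a=1}^\nu\prod_{\mu=1}^kD^{-\frac\mu6}=D^{-\frac{\nu k(k+1)}{12}+\e}.
\]
The lemma follows on taking $\e$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:bilinear}]
Insert the Taylor expansions of the $\Phi_\theta(z_i+u_i,z_j+v_j)$. The terms with $\mu=0$ or $l=0$ can be absorbed into $\psi$ and $\phi$. By \eqref{eq:taylor}, the other terms that are missing from \eqref{eq:kernel} satisfy
\[
	t\sum_{\mu>7k\text{ or }l>d}|\Phi_{\mu,l}(z_i,z_j)|U^\mu V^l\ll t\left(D^{-k}+D^{-\eta d}\right)\ll1.
\]
Hence their exponential is a power series in the $\frac{u_i}U$ and $\frac{v_j}V$ for which the sum of the absolute values of the coefficients is $O(1)$. Each monomial can be absorbed into $\phi$ and $\psi$. It is thus enough to bound $\Sigma$ for the kernels \eqref{eq:kernel}, uniformly in $\phi$ and $\psi$. Lemmas \ref{L:holder} and \ref{L:grid} give
\[
	\Sigma\ll D^{-\frac{\nu k^2}{48q^2}}.
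\]
In the first case of \eqref{eq:param} we have $q=1$ and $\nu\ge\frac n{4d^2}$. In the second case we have $\nu=1$ and $q\le\frac{6d^2}n$. Since $d=400k$, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{sec:main}

In this section $\g$ is simple, and $X=P(M)$ as before.

\subsection{The shape of the boxes}

The sides of a box can have very different lengths. We show that either the box has few points, or many consecutive sides have nearly the same length. We number the nodes of the classical Dynkin diagrams as usual, so that $1,\dots,r-2$ form a chain.

\begin{lem}\label{L:shape}
Let $r\ge100$ and $c_2:=\frac\eta{240}$. Suppose that $X$ is sufficiently large and $|M|\ge X^{(1-c_2)\alpha}$. Then there are $X^{\frac1{2N}}\le D_0\le M_*$ and an interval $\CJ\subset[r-2]$ with more than $\frac r2-2$ elements such that $M_i\le D_0$ for all $i\in\CJ$, and $M_i>D_0^{1-\frac\eta2}$ for all but at most $\frac r{10}$ indices $i$.
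\end{lem}

\begin{proof}
For $I\subset[r]$, let $N_I$ be the number of positive coroots supported on $I$ and set $\Delta(I):=|I|-\alpha N_I$. This is additive over the connected components of $I$. If $J$ is connected with $j$ nodes, then $\Delta(J)=j(1-\frac{h_J}h)$, where $h_J=\frac{2N_J}j$ and $h=\frac{2N}r$ are the Coxeter numbers. These equal $j+1$, $2j$, and $2j-2$ in types $A_j$, $B_j$ or $C_j$, and $D_j$, respectively. In all cases $\frac{h_J}h\le\frac{j+1}{r+1}$, so $\Delta(J)\ge\frac{j(r-j)}{r+1}$. It follows that
\begin{equation}\label{eq:defect}
	3\Delta(I)\ge\begin{cases}
		r-|I|&\text{if $I$ has a component with more than $\frac r2$ nodes},\\
		|I|&\text{otherwise}.
	\end{cases}
\end{equation}

For $u\ge0$ let $I(u):=\{i:\log(M_i)\le u\}$. Since $\beta(M)$ is comparable to the largest $M_i$ in the support of $\beta$, we have
\[
	\log(X)=\int_0^\infty\left(N-N_{I(u)}\right)du+O(1),\qquad\log|M|=\int_0^\infty(r-|I(u)|)du.
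\]
Put $\Lambda:=\alpha\log(X)$. As $\alpha N=r$, we obtain for large $X$
\begin{equation}\label{eq:total}
	\int_0^\infty\Delta(I(u))du=\Lambda-\log|M|+O(1)\le2c_2\Lambda.
\end{equation}
Let $u_0$ be the least $u$ for which $I(u)$ has a component $J$ with more than $\frac r2$ nodes. Set $D_0:=e^{u_0}\le M_*$ and $\CJ:=J\cap[r-2]$. By \eqref{eq:defect} and \eqref{eq:total},
\[
	(1-c_2)\Lambda\le\log|M|\le ru_0+6c_2\Lambda.
\]
Thus $ru_0\ge\frac\Lambda2$, which means that $D_0\ge X^{\frac1{2N}}$. With $u_1:=(1-\frac\eta2)u_0$, the second case of \eqref{eq:defect} gives
\[
	\frac\eta2u_0|I(u_1)|\le\int_{u_1}^{u_0}|I(u)|du\le6c_2\Lambda\le12c_2ru_0.
\]
Hence $|I(u_1)|\le\frac r{10}$.
\end{proof}

\subsection{Sums over boxes}

\begin{prop}\label{P:box}
There is an absolute constant $0<c_3\le\frac12$ such that the following holds. Let $W$ be admissible, $t\ge2$, and $\lambda:=\frac{\log(X)}{N\log(t)}$. Then
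\[
	S_W(M,t)\ll X^{\alpha+\e}\left(t^{-A}+X^{-c_3\alpha}+X^{-c_3\lambda^2}\right).
\]
\end{prop}

\begin{proof}
We take $c_3\le c_2$. By \eqref{eq:vol} we may assume that $X$ is large, that $|M|\ge X^{(1-c_2)\alpha}$, and that $\lambda^2\ge\frac\e2$. By Lemma \ref{L:onevar} (1) we may also assume that $t\ge M_*^{2/3}$.

Write $t=M_*^\tau$. Since $M_*\gg X^{\frac1N}$, we have $\tau\le\frac2\lambda$, and Lemma \ref{L:onevar} (2) gives
\[
	S_W(M,t)\ll X^{\alpha+\e-\frac{\lambda^2}{432N}}.
\]
This proves the claim for $r<100$, and in particular for the exceptional types.

Now let $r\ge100$. We use the standard coordinates $x_i$, in which $m_i=x_i-x_{i+1}$ for $i<r$, and $m_r$ equals $x_r-x_{r+1}$, $2x_r$, $x_r$, or $x_{r-1}+x_r$ in types $A$, $B$, $C$, and $D$, respectively. In type $A$ we put $x_{r+1}:=0$ and $\theta:=0$, and otherwise $\theta:=1$. Then
\begin{equation}\label{eq:weyl}
	P(m)=\prod_{i<j}(x_i-x_j)(x_i+x_j)^\theta,
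\end{equation}
apart from an additional factor $\prod_i2x_i$ in type $B$ and $\prod_ix_i$ in type $C$. For $2\le i\le r-2$, adding an integer $u$ to $x_i$ adds $u$ to $m_i$, subtracts $u$ from $m_{i-1}$, and leaves the other entries of $m$ unchanged.

Let $D_0$ and $\CJ$ be as in Lemma \ref{L:shape}. Call $i$ {\it good} if $i-1,i\in\CJ$ and $M_{i-1},M_i>D_0^{1-\frac\eta2}$. The number $n$ of good indices satisfies $n\ge\frac r2-3-\frac r5\ge\frac r4$. Set
\[
	D:=3rD_0,\qquad k:=\left\lceil\frac{\log(t)}{\log(D)}\right\rceil.
\]
As $t\ge D_0^{2/3}\ge D^{\frac12}$, we have $D^{\frac k2}\le t\le D^k$ and $k\le\frac{2\log(t)}{\log(D)}\le\frac4\lambda$. In particular, $k$ is bounded in terms of $\e$.

Suppose that $m$ lies in the box $\Omega:=\prod_i[\frac{M_i}3,3M_i]$, and let $z_1<\dots<z_n$ be the $x_i$ with $i$ good. They lie in an interval of length $D$, and their distances are at least $\frac13D_0^{1-\frac\eta2}\ge D^{1-\eta}$. If $\theta=1$, then $x_{r-1}>0$, and so $x_i\ge m_i\ge D^{1-\eta}$ for good $i$. Thus the hypotheses of Proposition \ref{P:bilinear} hold.

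With $\CA$, $\CB$, $U$, and $V$ as in that proposition, add $u_i\in[U]$ to $z_i$ for $i\in\CA$ and $v_j\in[V]$ to $z_j$ for $j\in\CB$. This translates $m$ by a vector $w(u,v)\in\Z^r$, which is linear in $(u,v)$ and independent of $m$. Its nonzero entries have size at most $V$ and belong to sides with $M_i>D_0^{1-\frac\eta2}$, so $|w_i|\le\frac{M_i}6$ for all $i$. Averaging over these translations, we get
\[
	S_W(M,t)=\sum_{m\in\Omega\cap\Z^r}\E_{u,v}\,W\left(\frac{m+w(u,v)}M\right)P(m+w(u,v))^{-it}.
\]
We write $W$ as the inverse Fourier transform of a function with $L^1$-norm $O(1)$. This replaces the weight by a function of $u$ times a function of $v$, both of absolute value one. Each factor of $P$ depends only on $u$ or only on $v$, except for those in \eqref{eq:weyl} that join $\CA$ to $\CB$. Therefore Proposition \ref{P:bilinear} applies for every $m$, and
\[
	S_W(M,t)\ll|M|D^{-c_1\min\left\{n,\frac{n^2}{k^2}\right\}}.
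\]
Finally, $D\ge X^{\frac1{2N}}$, and since $N\le r^2$ in the classical types,
\[
	\frac n{2N}\ge\frac\alpha8,\qquad\frac{n^2}{2Nk^2}\ge\frac{\lambda^2}{512}.
\]
Together with \eqref{eq:vol}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By conjugation, and because the poles are real, we may assume that $t\ge2$. Let $c_0:=c_3$, $B:=c_3^{-1/2}$, and $\delta:=\alpha-\sigma\in[0,c_3\alpha]$. We use Lemma \ref{L:boxes} with $\sigma_0=\frac\alpha2$ and $Z=t$, and Proposition \ref{P:box} with $A=C$. This gives
\[
	\xi(s)\ll1+\sum_{M\text{ dyadic}}X^\e\left(1+\frac XY\right)^{-2}\left(\frac{X^\delta}Y+X^{\delta-c_3\alpha}+X^{\delta-c_3\lambda^2}\right).
\]
The first two terms in the last bracket have sum at most $\frac XY+1$. For the third we have
\[
	X^{\delta-c_3\lambda^2}=t^{N\lambda\left(\delta-c_3\lambda^2\right)}\le t^{BN\delta^{\frac32}},
\]
since the exponent is negative unless $\lambda\le B\sqrt\delta$. By \eqref{eq:vol}, there are $O(j^r)$ dyadic $M$ with $X\le2^j$. Hence $\xi(s)\ll Y^{2\e}t^{BN\delta^{3/2}}$. As $Y=t^C$ and $C$ does not depend on $\e$, the theorem follows.
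\end{proof}

\section{Proofs of Theorems \ref{T:count}, \ref{T:riesz}, and \ref{T:allranks}}\label{sec:apps}

\begin{proof}[Proof of Theorem \ref{T:count}]
Choose $c_4>0$ with $\sqrt2c_4\le c_0$ and $Bc_4^{3/2}\le\frac13$, and set $\delta:=c_4N^{-\frac23}$. Let the simple factors $\g_i$ of $\g$ have $N_i$ positive roots and abscissae $\alpha_i$. Then $N=\sum_iN_i$, $\alpha=\max_i\alpha_i$, and $\alpha_i\ge(2N_i)^{-\frac12}$, so that $\delta\le c_0\alpha_i$.

Let $\sigma\ge\alpha-\delta$ and $|t|\ge1$. If $\sigma\le\alpha_i$, then Theorem \ref{T:main} gives $\zeta_{\g_i}(s)\ll|t|^{BN_i\delta^{3/2}+\e}$. By the Phragm\'en--Lindel\"of principle, this also holds for $\sigma\ge\alpha_i$. Multiplying, we find that $\zeta_\g(s)\ll|t|^{\frac12}$.

Choose $\sigma_0\in[\alpha-\delta,\alpha-\frac\delta2]$ that is not a pole, and note that $\sigma_0>0$. Moving the path to $\re(s)=\sigma_0$ yields
\[
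	R_1(x):=\int_0^xR_\g(u)du=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\frac{\zeta_\g(s)x^{s+1}}{s(s+1)}ds=\CM_1(x)+O\left(x^{1+\alpha-\frac\delta2}\right),
\]
where $\CM_1'(x)=\CM_\g(x;\sigma_0)$ and $\CM_1''(x)\ll x^{\alpha-1+\e}$. Since $R_\g$ is nondecreasing,
\[
	\frac{R_1(x)-R_1(x-y)}y\le R_\g(x)\le\frac{R_1(x+y)-R_1(x)}y.
\]
With $y:=x^{1-\frac\delta4}$ we obtain $R_\g(x)=\CM_\g(x;\sigma_0)+O(x^{\alpha-\frac\delta4+\e})$. This proves the theorem with $c:=\frac{c_4}5$, because the poles below $\vartheta$ contribute $O(x^\vartheta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:short}]
By Proposition \ref{P:cont} (2), the derivative of $\CM_\g(x;\vartheta)$ is asymptotic to $x^{\alpha-1}\Res_{s=\alpha}\zeta_\g(s)$. The error in Theorem \ref{T:count} is $o(x^{\alpha-1}y)$ by assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:riesz}]
The sum in question equals
\[
	\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\frac{\kappa!\,\zeta_\g(s)x^s}{s(s+1)\cdots(s+\kappa)}ds.
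\]
As $N\ge\frac{r^2}2$, we have $N\alpha^{\frac32}\le\sqrt{2r}$. So for a small absolute $c$, Theorem \ref{T:main} and the Phragm\'en--Lindel\"of principle give $\zeta_\g(s)\ll|t|^{\frac\kappa2}$ for $\sigma\ge(1-2c)\alpha$ and $|t|\ge1$. We may therefore move the path to a line without poles between $(1-2c)\alpha$ and $(1-c)\alpha$.
\end{proof}

For the last theorem we need the following consequence of the concavity of $\log(P)$. Here $\g$ is semisimple.

\begin{lem}\label{L:hlawka}
Let $0<\sigma_0\le1$ and let $w$ be admissible on $\R$. Then, uniformly for $Z\ge2$ and $x>0$,
\[
	\int_\R w(\tau)\xi(\sigma_0+iZ\tau)x^{iZ\tau}d\tau\ll_{\sigma_0}Z^{\frac{r-1}2+\e}.
\]
\end{lem}

\begin{proof}
We insert Lemma \ref{L:boxes}. By Lemma \ref{L:onevar} (1) and \eqref{eq:vol}, the boxes with $M_*^{1-\e}\ge2Z$ contribute $O(Y^2Z^{-A})$, which is bounded for large $A$. There remain $O(\log(Z)^r)$ boxes, all with $M_*\ll Z^{1+2\e}$. By Poisson summation, each of them contributes at most
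\[
	|M|\sum_{\ell\in\Z^r}\left|\int_{\R^{r+1}}W_M(y)w(\tau)\exp\left(-iZ\tau\log(p_M(y))+iZ\tau\log\left(\frac xX\right)-2\pi i\sum_{j=1}^r\ell_jM_jy_j\right)dy\,d\tau\right|.
\]
If $\max_j|\ell_j|M_j$ exceeds a large constant times $Z$, then integration by parts shows that the integral is $O((\max_j|\ell_j|M_j)^{-A})$. These terms contribute $O(1)$. The number of other $\ell$ is $\ll\prod_j(1+\frac Z{M_j})$.

Let $b$ be the gradient and $-\mathcal H$ the Hessian matrix of $\log(p_M)$. Each linear factor of $p_M$ adds a positive semidefinite matrix to $\mathcal H$, and the factors $y_1,\dots,y_r$ show that $\mathcal H$ is uniformly positive definite on $[\frac13,3]^r$. Moreover, $b\cdot y=N$ by homogeneity. So the Hessian determinant of $-\tau\log(p_M(y))$ in the variables $(y,\tau)$, namely $-\tau^{r-1}\det(\mathcal H)\,b^T\mathcal H^{-1}b$, is bounded away from zero. By Proposition \ref{P:stat}, the box contributes
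\[
	\ll1+Z^{-\frac{r+1}2}\prod_{j=1}^r(M_j+Z)\ll Z^{\frac{r-1}2+2r\e}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:allranks}]
Let $T:=x^{\frac{2\alpha}{r+1}}$ and $E(v):=\frac1{2\sqrt\pi}\int_{-\infty}^ve^{-\frac{u^2}4}du$. For $y>0$ we have
\[
	\widetilde R(y):=\sum_{n\ge1}\varrho_\g(n)E\left(T\log\left(\frac yn\right)\right)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\zeta_\g(s)y^se^{\frac{s^2}{T^2}}\frac{ds}s.
\]
Put $x_\pm:=x^{1\pm\frac1T}$. Then
\[
	\widetilde R(x_+)\ge E(\log(x))R_\g(x)\ge R_\g(x)-O(1),\qquad \widetilde R(x_-)\le R_\g(x)+\sum_{n>x}\varrho_\g(n)E(-\log(n))\le R_\g(x)+O(1).
\]
Choose $0<\sigma_0<\e$ that is not a pole, and move the path to $\re(s)=\sigma_0$. For $y=x_\pm$ the residues add up to $\CM_\g(x;\sigma_0)+O(x^{\alpha+\e}T^{-1})$. We split the remaining integral by means of the functions $\chi(\frac{|t|}Z)$ with $Z=2,4,\dots$, which leaves a part with $|t|\le2$ of size $O(x^{\sigma_0})$. For $s=\sigma_0+iZ\tau$, the functions
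\[
	\tau\mapsto\left(1+\frac ZT\right)^{r}\chi(\tau)\frac Zse^{\frac{s^2}{T^2}}
\]
are admissible. By Lemma \ref{L:hlawka} and conjugation, the integral is therefore
\[
	\ll x^{\sigma_0}\sum_ZZ^{\frac{r-1}2+\e}\left(1+\frac ZT\right)^{-r}\ll x^\e T^{\frac{r-1}2+\e}.
\]
Since $x^\alpha T^{-1}=T^{\frac{r-1}2}=x^{\frac{r-1}{r+1}\alpha}$, the theorem follows after renaming $\e$.
\end{proof}

\section{Open problems}\label{sec:open}

The true size of the error term remains unknown, and we close with some questions about it.
\begin{enumerate}[leftmargin=19pt]
	\item Does Theorem \ref{T:riesz} hold with $\kappa=0$? Proposition \ref{P:bilinear} saves an exponent proportional to $n$ for $k\ll\sqrt n$. One would like to have such a saving for $k\ll n$.

	\item For simple $\g$, square root cancellation along the boundary suggests the error $O(x^{\frac{r-1}{2N}+\e})$. Is this the correct exponent?

	\item How many poles does $\zeta_\g$ have in the range covered by Theorem \ref{T:count}, and what are their orders?

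	\item Is there an analogue of Proposition \ref{P:bilinear} for the sums of $e(\gamma P(m))$ with $\gamma\in\R$? These sums govern the minor arcs of the generating function of $r_\g(n)$.
\end{enumerate}

\end{document}
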